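\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\begin{document}

\title{The self-similar cascade of over-populated gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the classical kinetic equation of an isotropic, over-populated gluon plasma has an exact scaling solution $n_p(t)=t^{-4/7}n_S(t^{-1/7}p)$. The equation contains momentum diffusion, large-angle elastic scattering, and collinear splitting and merging with the full Landau--Pomeranchuk--Migdal rate. The Coulomb logarithm is held fixed at an arbitrary value. Such solutions have so far been found only numerically. We also show that every scaling solution of finite energy approaches $T_*/p$ in the infrared, sends no particles into a condensate, and has an exponential ultraviolet tail. The turbulent exponents $3/2$ and $4/3$ therefore describe neither end of the spectrum.
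\end{abstract}

\section{Motivation and overview}

How a dense system of gluons approaches thermal equilibrium is a central problem in the theory of heavy-ion collisions. Its simplest version concerns a homogeneous, isotropic plasma at weak coupling, with large occupancies below some momentum scale. Such a plasma has too many particles for its energy. It must transport energy to higher momenta, and it must dispose of the excess particles, either in a condensate \cite{BGLMV} or by inelastic collisions \cite{KM11}.

Berges, Schlichting and Sexty \cite{BSS} studied this situation on the lattice. At intermediate times they found a spectrum close to $p^{-3/2}$, which they related to weak wave turbulence in a time-dependent background field. An exponent $4/3$ had been reported earlier \cite{BScS}. Subsequent simulations \cite{Schl,KM12} showed that the late evolution is self-similar, with the hard scale growing as $t^{1/7}$, as parametric estimates had predicted \cite{BGLMV,KM11}.

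The most complete description of this state is due to Abraao York, Kurkela, Lu and Moore \cite{AKLM}. They solved the effective kinetic theory of Arnold, Moore and Yaffe (AMY) \cite{AMY} numerically, at a fixed ratio of screening mass to hard scale, and found agreement with the lattice. They also gave heuristic arguments for a $1/p$ law in the infrared and an exponential tail. Blaizot, Liao and Mehtar-Tani \cite{BLM} argued, with a simplified splitting kernel, that radiation thermalizes the soft modes and hinders condensation. More recent work concerns the relaxation towards the scaling state \cite{HMP,DH}; see Ref.~\cite{Review} for a review.

Power counting fixes the exponents of a scaling solution, but does not show that one exists. To our knowledge no proof has been given for gluons with number-changing processes. The closest rigorous results are those of Kierkels and Vel\'azquez \cite{KV1,KV2}. They construct self-similar solutions, with exponential bounds, for a quadratic equation of scalar wave turbulence in which a condensate does form. Their collision term has a definite sign on convex test functions. The gluon collision term lacks this property, its coefficients depend on the solution, and its splitting rate is defined only through an integral equation.

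In this work we prove existence for a kinetic equation containing all leading-order processes, and we determine both ends of the spectrum for every scaling solution. The main tool is the balance of energy across a momentum shell. Diffusion makes the occupancy on the shell appear explicitly in this balance, and all other contributions can be bounded from below. This gives pointwise estimates without any assumption that inelastic processes are weak. From Ref.~\cite{KV1} we borrow the way of combining gain and loss terms. The passage through a finite system and Brouwer's theorem follows a method from coagulation theory \cite{FL}.

Section \ref{sec:kin} introduces the equation and states the result. In section \ref{sec:flux} we estimate the collision rates and the energy flux. The solution is constructed in section \ref{sec:exist}, and its infrared and ultraviolet behavior is derived in section \ref{sec:exp}. Section \ref{sec:concl} discusses what remains open.

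\section{Classical kinetic theory}
\label{sec:kin}

Let $n_p(t)\gg1$ be the occupation number, $\lambda=g^2N_c$, and ${\cal G}(t,p)=\lambda\,p\,n_p(t)$. Momentum integrals run over $(0,\infty)$ unless indicated. The medium enters the rates through
\[
I_a=\int{\cal G}^2\,dp,\qquad I_b=2\int{\cal G}\,dp .
\]
The Debye mass is $m_D^2=I_b/\pi^2$, and the effective temperature $T_*$ is given by $T\equiv\lambda T_*=I_a/I_b$. We define the hard scale $\ell=I_b^2/I_a$ and write ${\cal G}(t,p)=T\,G(t,p/\ell)$. Then
\begin{equation}
\int G\,dp=\frac12,\qquad \int G^2\,dp=1 .
\label{norm}
\end{equation}
We also set $M_j=\int p^jG\,dp$.

Following Ref.~\cite{GMT}, we split elastic scattering at a momentum transfer $q=\mu\ell$. Softer scatterings are described by drag and diffusion, in the form used in Ref.~\cite{BLM}, with a coefficient $L$ proportional to the Coulomb logarithm $\ln(\mu\ell/m_D)+{\rm const}$. For a test function $\varphi$ the kinetic equation is
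\begin{equation}
\frac{d}{dt}\int\varphi(p)\,p\,{\cal G}\,dp=T^3\ell\;{\cal C}[\varphi(\ell\,\cdot)],
\label{kin}
\end{equation}
\begin{equation}
{\cal C}[\varphi]=L\int\big[G\,(p\varphi''+2\varphi')-G^2\varphi'\big]dp+{\cal C}_{1\leftrightarrow2}[\varphi]+{\cal C}_{2\leftrightarrow2}[\varphi].
\label{coll}
\end{equation}
The slow growth of the logarithm would spoil exact scaling. We therefore hold $L>0$ and $\mu>0$ fixed, just as Ref.~\cite{AKLM} holds the ratio of screening mass to hard scale fixed. We take (\ref{kin}) as our starting point for all $p>0$.

\paragraph{Splitting and merging.}
Put $P=p+k$ and $\Delta\varphi(p,k)=\varphi(P)-\varphi(p)-\varphi(k)$. The classical inelastic term is the integral over $p$ and $k$ of
\[
W(p,k)\,\big[P\,G(p)G(k)-G(P)\big(kG(p)+pG(k)\big)\big]\,\Delta\varphi(p,k),
\]
where $W$ is symmetric and proportional to $\gamma^g_{gg}/(pkP)$, with $\gamma^g_{gg}$ the AMY rate. Shifting the integration variable in the splitting part gives the form that we use:
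\begin{equation}
{\cal C}_{1\leftrightarrow2}[\varphi]=2\iint_{k<p}G(p)G(k)\big[A_+\Delta\varphi(p,k)-A_-\Delta\varphi(p-k,k)\big]\,dp\,dk,
\label{c12}
\end{equation}
\[
A_+=(p+k)\,W(p,k),\qquad A_-=(p-k)\,W(p-k,k).
\]
In physical units the rate is defined by \cite{AMY} (see also Eqs.~(7)--(14) of Ref.~\cite{KMaz})
\[
\gamma^g_{gg}\propto\frac{P^4+p^4+k^4}{(Ppk)^3}\,{\rm Re}\!\int d^2h\;{\bf h}\cdot{\bf F}({\bf h}),\qquad
\xi\equiv\frac1p+\frac1k-\frac1P,
\]
\begin{align*}
2{\bf h}={}&i\Big(\frac{h^2}{2pkP}+\frac{m_D^2\xi}{4}\Big){\bf F}({\bf h})
+\frac T2\int\!\frac{d^2q}{(2\pi)^2}\Big(\frac1{q^2}-\frac1{q^2+m_D^2}\Big)\\
&\times\big[3{\bf F}({\bf h})-{\bf F}({\bf h}-p{\bf q})-{\bf F}({\bf h}-k{\bf q})-{\bf F}({\bf h}+P{\bf q})\big].
\end{align*}
Let $\bar p^{\,2}=p^2+pk+k^2=pkP\xi$, so that $P^4+p^4+k^4=2\bar p^{\,4}$. We measure ${\bf h}$ in units of $m_D\bar p/\sqrt2$ and Fourier transform to the impact parameter ${\bf r}$. With momenta again in units of $\ell$, this gives
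\begin{equation}
W=\xi^2w,\qquad w(p,k)=c_1\,{\rm Re}\int V\,\chi_0\cdot\chi\;d^2r ,
\label{wdef}
\end{equation}
where $\chi_0=\nabla K_0(r)$, and the vector function $\chi=\chi_0+u$ is determined by
\begin{equation}
(1-\nabla^2)\,u=i\epsilon V\chi,\qquad
V(r)=\sum_{p_i\in\{k,p,P\}}{\cal D}\big(\sqrt2\,p_ir/\bar p\big).
\label{lpm}
\end{equation}
Here ${\cal D}(s)=K_0(s)+\ln(s/2)+\gamma_E$ and $\epsilon=c_0/\xi$. The values of the positive numbers $c_0$ and $c_1$ will not matter.

\paragraph{Large-angle scattering.}
The squared matrix element is proportional to $9+(t-u)^2/s^2+(s-u)^2/t^2+(s-t)^2/u^2$ in Mandelstam variables \cite{AKLM}. By exchange symmetry the last term may be replaced by a second copy of the one before it, after which we impose $q>\mu$. Consider a collision $(y+\omega,x)\to(y,x+\omega)$ with energy transfer $\omega>0$. Put $P_1=2y+\omega$, $P_2=2x+\omega$ and $\Sigma=P_1+P_2$. The phase-space measure is $dx\,dy\,d\omega\,dq\,d\phi$ with $\omega<q<\min(P_1,P_2)$, and \cite{AMY2}
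\[
-\frac st=\frac{P_1P_2+q^2-\cos\phi\,\sqrt{(P_1^2-q^2)(P_2^2-q^2)}}{2q^2}.
\]
The average of the squared matrix element over $\phi$ is elementary:
\begin{equation}
{\cal M}=10-\frac{8q}{\Sigma}+\frac{16q(P_1P_2+q^2)}{\Sigma^3}+\frac{2P_1^2P_2^2+(P_1^2-q^2)(P_2^2-q^2)}{q^4}.
\label{msq}
\end{equation}
Define $\Omega(y,x,\omega)=c_2\int_{\max(\omega,\mu)}^{\min(P_1,P_2)}{\cal M}\,dq$, with $\Omega=0$ when the range is empty. The net classical rate of the collision is proportional to $n_yn_{y+\omega}(n_x-n_{x+\omega})-(x\leftrightarrow y)$. With $\psi(x)=\varphi(x+\omega)-\varphi(x)$ we obtain
\begin{equation}
{\cal C}_{2\leftrightarrow2}[\varphi]=\iiint G(y)G(y+\omega)G(p)\,{\cal K}\;dy\,d\omega\,dp,
\label{c22}
\end{equation}
\[
{\cal K}=K_+\big[\psi(p)-\psi(y)\big]-K_-\big[\psi(p-\omega)-\psi(y)\big],
\]
\[
K_+=\frac{\Omega(y,p,\omega)}{y(y+\omega)p},\qquad K_-=\frac{\Omega(y,p-\omega,\omega)}{y(y+\omega)p}.
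\]
We allow any $c_2\ge0$. The choice $c_2=0$ is the small-angle approximation.

\paragraph{Scaling solutions.}
By (\ref{norm}) we have ${\cal C}[p]=0$, so $Q^4=\int p^2{\cal G}\,dp=T\ell^3M_2$ is conserved. If $G$ does not depend on time, (\ref{kin}) becomes
\begin{equation}
b\int p\,G\,(p\varphi'-\varphi)\,dp={\cal C}[\varphi],\qquad b=\dot\ell/T^2={\rm const}.
\label{prof}
\end{equation}
We call $(G,b)$ a \emph{profile} if $b$ is real, $G\ge0$ obeys (\ref{norm}), $M_2<\infty$, and (\ref{prof}) holds for every smooth $\varphi$ with $\varphi(0)=0$ and $\varphi''$ compactly supported in $(0,\infty)$. This definition excludes an energy source at $p=0$. It does allow a particle current into $p=0$, and it presupposes no particular infrared exponent.

Throughout, $c$ and $C$ are positive constants that depend only on $L,\mu,c_0,c_1,c_2$. They may change from line to line.

\medskip\noindent
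{\bf Theorem.} {\it For all $L,\mu,c_0,c_1>0$ and $c_2\ge0$ there exists a profile. Every profile is continuous on $(0,\infty)$ and has the following properties.
\begin{itemize}
\item[(i)] $c\le b\le C$. In particular no profile is stationary, and each gives a solution of (\ref{kin}) with
\[
n_p(t)=\frac{T}{\lambda p}\,G(p/\ell),\qquad
\ell^7=\frac{7bQ^8}{M_2^2}\,(t-t_0),\qquad T=\frac{Q^4}{M_2\,\ell^3}.
\]
\item[(ii)] $G(p)\to1$ as $p\to0$, that is, $n_p\simeq T_*/p$. The net rate of merging equals the total rate at which the gluon number decreases, so that no current enters $p=0$.
\item[(iii)] For $p\ge1$, $\;G(p)\le Ce^{-cp}$ and $\int_p^\infty k\,G(k)\,dk\ge c\,e^{-Cp}$.
\end{itemize}}

Since $n_p\propto\ell^{-4}$ at fixed $p/\ell$, part (i) is the scaling form with exponents $-4/7$ and $-1/7$. One further consequence is immediate. By (\ref{norm}) we have $\int G(G-2)\,dp=0$, so (ii) and continuity force $\sup G>2$. Thus $p\,n_p$ is not monotonic. It starts from $T_*$ and exceeds $2T_*$ before it decays.

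\section{Collision rates and energy flux}
\label{sec:flux}

\paragraph{The splitting rate.}
We need only two properties of $w$:
\begin{equation}
0<w\le C,\qquad \lim_{k\to0}w(p,k)=w_0>0\ \ \text{for each }p,
\label{w1}
\end{equation}
\begin{equation}
|p\,\partial_p\ln w|\le\zeta(k/p),\qquad\zeta\ \text{bounded},\quad\zeta(0^+)=0 .
\label{w2}
\end{equation}
Any other symmetric, locally Lipschitz $w$ with these properties, for instance a constant, may be used in the theorem.

To verify them, note that ${\cal D}$ is increasing. It is comparable to $s^2\ln(e/s)$ for $s\le1$ and to $1+\ln s$ for $s\ge1$, and $s{\cal D}'(s)\le C\min(1,{\cal D}(s))$. Moreover ${\cal D}(\sqrt2r)\le V\le3{\cal D}(2r)$. Hence $V^{1/2}\chi_0$ and $V\chi_0$ are bounded in $L^2$, uniformly in $p$ and $k$. By the Lax--Milgram lemma, (\ref{lpm}) has a unique solution with $u\in H^1$ and $V^{1/2}u\in L^2$.

Pairing (\ref{lpm}) with $\bar u$ gives $\|u\|_{H^1}^2=i\epsilon\int V\chi\cdot\bar u$. Therefore ${\rm Re}\int V\chi\cdot\bar u=0$, and
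\[
w=c_1\int V|\chi|^2>0 .
\]
Comparison with (\ref{wdef}) and the Cauchy--Schwarz inequality give $w\le c_1\int V\chi_0^2\le C$. The same pairing then gives $\|u\|_{H^1}^2\le C\epsilon$. As $k\to0$ we have $\epsilon\to0$ and $V\to2{\cal D}(\sqrt2r)$. This proves (\ref{w1}), with $w_0=2c_1\int{\cal D}(\sqrt2r)\chi_0^2$.

For (\ref{w2}), let $Z=\epsilon V$ and $\tilde Z=\tilde\epsilon\tilde V$ belong to two pairs of momenta. Symmetry of $1-\nabla^2$ gives $\int\tilde Z\,u\cdot\tilde\chi=\int Z\,\tilde u\cdot\chi$, and so
\[
\int\tilde Z\chi_0\cdot\tilde\chi-\int Z\chi_0\cdot\chi=\int(\tilde Z-Z)\,\chi\cdot\tilde\chi .
\]
Taking real parts and using Cauchy--Schwarz, we find
\[
\frac{|\tilde\epsilon\tilde w-\epsilon w|}{\sqrt{\tilde\epsilon\tilde w\,\epsilon w}}\le\sup_r\frac{|\tilde Z-Z|}{\sqrt{\tilde ZZ}} .
\]
It follows that $|p\partial_p\ln w|\le2|p\partial_p\ln\xi|+\sup_r|p\partial_p\ln V|$. The logarithmic $p$-derivatives of $\xi$, $p/\bar p$ and $P/\bar p$ are $O(\min(1,k/p))$, while that of $k/\bar p$ is at most $1$ in modulus. The contribution of the latter is bounded, and with $a=k/p$ it is at most
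\[
C\sup_s\,\min(1,{\cal D}(as))/{\cal D}(s).
\]
In the ranges $s\le1$, $1\le s\le a^{-1/2}$ and $s\ge a^{-1/2}$, this ratio is at most $Ca^2\ln(e/a)$, $C{\cal D}(\sqrt a)$ and $1/{\cal D}(a^{-1/2})$ respectively. All three vanish as $a\to0$, which proves (\ref{w2}).

Since $1\le\xi\min(p,k)\le2$, we have $A_+\le Cp/k^2$ for $k<p$. Write
\[
A_+-A_-=2kW(p,k)+(p-k)\big[W(p,k)-W(p-k,k)\big].
\]
By (\ref{w2}), the right side equals $kW(p,k)\,[2+o(1)]$ as $k/p\to0$, and it is $O(1/k)$ for $k\le p/2$. For $k>p/2$ we bound $A_+$ and $A_-$ separately. Thus there is a constant $\theta\in(0,1/2)$ such that
\begin{equation}
|A_+-A_-|\le\frac{C}{\min(k,p-k)},\qquad A_+\ge A_-\ \ \text{for }k\le\theta p .
\label{Abound}
\end{equation}
In addition, $k(A_+-A_-)\to2w_0$ as $k\to0$ at fixed $p$.

\paragraph{The elastic kernel.}
For $q\le P_1,P_2$, Eq.~(\ref{msq}) gives
\[
0\le{\cal M}\le CP_1^2P_2^2/q^4,\qquad 0\le\partial_{P_2}{\cal M}\le CP_1^2P_2/q^4 .
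\]
For the sign of the derivative, note that the last term of (\ref{msq}) contributes at least $4/q$, and the others at least $-16q/\Sigma^2\ge-4/q$. Hence $\Omega$ is continuous and nondecreasing in $x$, and $0\le K_-\le K_+$.

Put $\nu=1+\omega$. Since $q\ge c\nu$ on the integration range, whose length is at most $2\min(x,y)$,
\begin{align*}
\Omega&\le C(y+\omega)^2(x+\omega)^2\min(x,y,\nu)/\nu^4,\\
\partial_x\Omega&\le C(y+\omega)^2(x+\omega)\min(y,\nu)/\nu^4\qquad(x\ge\omega).
\end{align*}
The second line includes the boundary term at $q=P_2$, which is $O(P_1^2/P_2^2)$. That term occurs only if $y>x\ge P_2/3\ge c\nu$. Using $(y+\omega)\min(y,\nu)\le2y\nu$, and writing $\hat p=\max(p,y)$, we obtain
\begin{equation}
\begin{aligned}
&K_+\le Cp/\nu^3,\qquad K_+-K_-\le C\omega/\nu^3 &&(p\ge2\omega),\\
&K_+\le C(1+\omega/\hat p)\,\omega^2/\nu^4 &&(p<2\omega).
\end{aligned}
\label{Kbound}
\end{equation}
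In both cases $K_+\le C(1+p+1/\hat p)$.

\paragraph{The flux identity.}
Each admissible test function is a multiple of $p$ plus a superposition of the functions $\varphi_R(p)=(p-R)_+$. By the absolute bound (\ref{Jmom}) below and Fubini's theorem, (\ref{prof}) is equivalent to
\begin{equation}
bR\int_{p>R}p\,G=L\Big[(R+\delta)\,G(R)+2U(R)-\int_{p>R}G^2\Big]+J(R)
\label{flux}
\end{equation}
for almost all $R>0$, with $\delta=0$. Here
\[
U(R)=\int_{p>R}G,\qquad J(R)={\cal C}_{1\leftrightarrow2}[\varphi_R]+{\cal C}_{2\leftrightarrow2}[\varphi_R].
\]
We will also use (\ref{flux}) on a momentum lattice of spacing $\delta>0$. There all momenta, including $R$, lie in $\{\delta,2\delta,\dots\}$, and $\int dp$ means $\delta\sum_p$. The rest of this section holds in both settings, for every $G\ge0$ obeying (\ref{norm}).

We have $\Delta\varphi_R(p,k)=\min(p,k,R,p+k-R)_+$, and
\[
\Delta\varphi_R(p,k)-\Delta\varphi_R(p-k,k)=(k-|p-R|)_+ .
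\]
Accordingly we write $J=D+B+X$, with $X(R)={\cal C}_{2\leftrightarrow2}[\varphi_R]$ and
\begin{align*}
D(R)&=2\iint_{k<p}G(p)G(k)\,A_+\,(k-|p-R|)_+\;\ge0,\\
B(R)&=2\iint_{k<p}G(p)G(k)\,(A_+-A_-)\,\Delta\varphi_R(p-k,k).
\end{align*}
By (\ref{Abound}) the kernel of $B$ is bounded, vanishes for $p\le R$, and is nonnegative for $k\le\theta p$. For $k>\theta p$ its modulus is at most $C\min(1,R/(p-k))$. Hence
\begin{equation}
-B(R)\le C\int_{p>R}G\,H_1,\qquad H_1(p)=\int_{\theta p<k<p}G(k)\min\Big(1,\frac R{p-k}\Big)dk .
\label{Bneg}
\end{equation}

For $\varphi=\varphi_R$, the function $\psi$ takes values in $[0,\omega]$ and is $1$-Lipschitz in both $x$ and $R$. For $p\ge2\omega$ we write
\[
{\cal K}=K_+\,(\omega-|p-R|)_++(K_+-K_-)\big[\psi(p-\omega)-\psi(y)\big].
\]
By (\ref{Kbound}) the second term is $O(1/\nu)$. For $p<2\omega$ all of ${\cal K}$ is $O(1/\nu)$, because $|\psi(p)-\psi(y)|\le\min(\omega,\hat p)$ and $K_-\neq0$ requires $\hat p>\omega$. If $y+\omega\le R$, then $\psi(y)=0$, and ${\cal K}\ge0$ because $\psi$ is nondecreasing and $K_+\ge K_-$. Therefore
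\begin{equation}
-X(R)\le C\int_{p>R}G\,H_2,\qquad H_2(p)=\int_{k<p}\frac{G(k)\,dk}{1+p-k}.
\label{Xneg}
\end{equation}
Since $H_1,H_2\le1/2$, we have in particular
\begin{equation}
J(R)\ge D(R)-C\,U(R).
\label{Jlow}
\end{equation}

Next we integrate the moduli of the kernels against $R^j$. The inelastic kernel gives at most $C(p+k)^{j+1}$. The kernel ${\cal K}$ vanishes for $R\ge\hat p+\omega$ and gives at most $C(p+y+\omega)^{j+1}$. With $C$ independent of $j\ge0$,
\begin{equation}
\int R^j\,|J(R)|\,dR\le C\iint G(p)G(k)\,(p+k)^{j+1}\,dp\,dk .
\label{Jmom}
\end{equation}
Finally, Hardy's inequality gives $\iint G(p)G(y)/\hat p\le4$. Together with $K_+\le C(1+p+1/\hat p)$, this yields
\begin{equation}
|X(R)-X(R')|\le C(1+M_1)\,|R-R'|,\qquad X(0)=0 .
\label{Xlip}
\end{equation}

\section{Existence of scaling solutions}
\label{sec:exist}

We first derive bounds for any solution of (\ref{norm}) and (\ref{flux}) with $M_2<\infty$. They hold for profiles, and also on lattices with $\delta\le1/4$ and $0<b\delta\le1$. The constants do not depend on $\delta$.

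\paragraph{Step 1: moments.}
Let $b>0$. Integrating (\ref{flux}) over $R$ and using (\ref{Jmom}) gives $b\int p^2(p-\delta)G\le CM_1$. On the lattice $p^3\le2p^2(p-\delta)+\delta^2p$. In both settings, therefore, $bM_3\le CM_1$. H\"older's inequality gives $M_j\le M_3^{j/3}$ for $j=1,2$. By Cauchy--Schwarz and (\ref{norm}),
\begin{equation}
U(1/16)\ge1/4,
\label{core}
\end{equation}
so that $M_3\ge c$. We conclude that
\begin{equation}
b\le C,\qquad M_3\le Cb^{-3/2},\qquad bR\int_{p>R}pG\le C\min\big(1,R\sqrt{b_+}\big),
\label{mom}
\end{equation}
where $b_+=\max(b,0)$. The last bound is trivially true for $b\le0$ as well. This step uses only that the left side of (\ref{flux}) does not exceed the right side.

\paragraph{Step 2: a pointwise bound.}
We solve (\ref{flux}) for $G(R)$ and use (\ref{norm}), (\ref{Jlow}) and (\ref{mom}). This gives
\begin{equation}
G(p)\le C/p .
\label{onep}
\end{equation}

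\paragraph{Step 3: the cascade cannot stall.}
We look for a shell on which the negative parts of $J$ are smaller than the diffusive flux. Fix a small $\eta>0$. By (\ref{onep}),
\[
H_2(p)\le\frac Cp\ln(e+p),\qquad H_1(p)\le\frac{CR}p\Big(1+\ln\frac pR\Big)\quad(p>R).
\]
Choose $R_0\ge1$ such that $G\le1/2$ and $H_2\le\eta$ for $p>R_0$. Choose $\Lambda>1$ such that $H_1\le\eta$ for $p>\Lambda R$. In the remaining range $R<p\le\Lambda R$, $H_1$ is at most the integral of $G$ over $(\theta R,\Lambda R]$. Among $\lceil1/\eta\rceil$ disjoint intervals of this form, one carries an integral of at most $\eta$. Hence there is a shell $R\in[R_0,C_\eta]$ for which $H_1+H_2\le2\eta$ for all $p>R$.

We now fix $\eta$ so small that (\ref{Bneg}) and (\ref{Xneg}) give $J(R)\ge-LU(R)/2$ on this shell. The right side of (\ref{flux}) is then at least $LU(R)$, and (\ref{mom}) gives
\[
U(R)\le C\sqrt{b_+}.
\]
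For $1/16\le r\le R$, Eq.~(\ref{flux}) together with (\ref{Jlow}), (\ref{mom}) and (\ref{onep}) gives
\[
G(r)\le C\big(\sqrt{b_+}+U(r)\big).
\]
Since $U'=-G$, or $U(r-\delta)=U(r)+\delta G(r)$ on the lattice, Gronwall's inequality yields $U(1/16)\le C\sqrt{b_+}$. Comparison with (\ref{core}) shows that $b\ge c$. This proves part (i) of the theorem. By (\ref{mom}) it also gives $M_3\le C$.

\paragraph{Step 4: the infrared.}
By (\ref{norm}),
\[
2U(R)-\int_{p>R}G^2=\int_{p\le R}(G^2-2G)\ge-R .
\]
Let $R\le1$. From (\ref{Xlip}) we have $|X(R)|\le CR$. In (\ref{Bneg}) we use $\int G(k)G(k+x)\,dk\le1$ for $x=p-k\le1$, and $\int G=1/2$ for $x>1$. This gives $-B(R)\le CR\ln(e/R)$. Then (\ref{flux}) implies
\begin{equation}
G(p)\le C\ln(e/p)\qquad(p\le1).
\label{logb}
\end{equation}

\paragraph{Step 5: continuity.}
By (\ref{onep}), the part of $D$ with $k\le\varepsilon$ is at most
\[
C\int_{k\le\varepsilon}\frac{G(k)}{k^2}\int(k-|p-R|)_+\,dp\,dk\le C\sqrt\varepsilon .
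\]
The part of $B$ with $\min(k,p-k)\le\varepsilon$ is also $O(\sqrt\varepsilon)$, because its kernel is bounded. For $\varepsilon\le1$, the remaining parts of $D$ and $B$ are Lipschitz in $R$ with constant $C/\varepsilon^2$. Optimizing over $\varepsilon$ and using (\ref{Xlip}), we see that $J$ is H\"older continuous with exponent $1/5$. The other integrals in (\ref{flux}) are locally Lipschitz in $R$. Hence $G$ is H\"older continuous on compact subsets of $(0,\infty)$, uniformly in $\delta$. For a profile we choose the continuous representative, and (\ref{flux}) then holds for all $R$.

\paragraph{Step 6: a finite system.}
Fix $0<\delta_*\le1$ and an integer $N\geq2$. To a point of the simplex $x_j\ge0$, $\sum_{j=1}^Nx_j=1$, we assign
\[
\delta=\frac14\sum_jx_j^2,\qquad G(j\delta)=\frac{x_j}{2\delta},\qquad b=\frac{\delta_*}\delta,
\]
with $G(j\delta)=0$ for $j>N$. Then $\delta\le1/4$, and (\ref{norm}) holds on the lattice. The choice of $b$ will force $\delta\to0$ as $\delta_*\to0$.

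For $\varphi(0)=0$, let ${\cal R}[\varphi]$ be the right side minus the left side of (\ref{prof}), with lattice sums and the replacements
\begin{align*}
p\varphi''+2\varphi'&\to\delta^{-2}\big\{(p+\delta)[\varphi(p+\delta)-\varphi(p)]-(p-\delta)[\varphi(p)-\varphi(p-\delta)]\big\},\\
G^2\varphi'&\to\delta^{-1}G^2\,[\varphi(p)-\varphi(p-\delta)],\\
p\varphi'-\varphi&\to\delta^{-1}\big[(p-\delta)\varphi(p)-p\,\varphi(p-\delta)\big].
\end{align*}
Direct substitution shows that ${\cal R}[p]=0$, and that ${\cal R}[\varphi_R]$ is the right side minus the left side of (\ref{flux}).

Write ${\cal R}[\varphi]=\sum_jr_j\,\varphi(j\delta)$. The sum is finite, the $r_j$ depend continuously on $x$, and $\sum_jjr_j=0$. In (\ref{c12}), in (\ref{c22}) and in the differences above, every negative coefficient of $\varphi(j\delta)$ contains a factor $G(j\delta)$. Hence $r_j\ge0$ whenever $G(j\delta)=0$, and in particular for $j>N$.

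Put $v_j=jr_j$ for $j<N$ and $v_N=\sum_{j\ge N}jr_j$. Then $\sum v_j=0$, and $v_j\ge0$ if $x_j=0$. The map
\[
x_j\mapsto\frac{x_j+(v_j)_+}{1+\sum_i(v_i)_+},
\]
familiar from Ref.~\cite{Nash}, has a fixed point by Brouwer's theorem. There $(v_j)_+=x_j\sum_i(v_i)_+$. If this sum were positive, every $v_j$ would be nonnegative and some would be positive, contradicting $\sum v_j=0$. Hence $v=0$.

At this point ${\cal R}[\varphi_R]\ge0$ for all $R$, and
\[
{\cal R}[\varphi_R]=e_NR\quad\text{for }R\le N\delta,\qquad e_N=\sum_{j>N}r_j\Big(\frac jN-1\Big)\ge0 .
\]
Step 1 therefore applies. It gives $\delta=\delta_*/b\ge c\delta_*$ and, since $b\ge4\delta_*$, a bound on $M_3$ that is independent of $N$. Summing ${\cal R}[\varphi_R]$ over $R$ also gives $e_N(N\delta)^2\le CM_1$.

\paragraph{Step 7: removal of the cutoffs.}
Let $N\to\infty$ at fixed $\delta_*$. Along a subsequence, $\delta$ and every $x_j$ converge, and $e_N\to0$. For $\delta$ bounded below and $R$ at a fixed lattice site, the kernels in (\ref{flux}) grow at most linearly in $p$. The bound on $M_3$ thus lets us pass to the limit in (\ref{norm}) and (\ref{flux}). We obtain an exact solution on the infinite lattice, to which Steps 1--5 apply. In particular $\delta=\delta_*/b\le C\delta_*$.

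Now let $\delta_*\to0$. By Step 5 and the Arzel\`a--Ascoli theorem, the linear interpolants of $G$ converge locally uniformly along a subsequence, and $b$ converges to a positive number. The bounds (\ref{onep}), (\ref{logb}) and $M_3\le C$ give convergence of $M_0$, $M_1$, $M_2$ and $\int G^2$.

In $J$, the regions where an integration variable or $p-k$ is less than $\varepsilon$, or where a variable exceeds $1/\varepsilon$, contribute an amount that vanishes with $\varepsilon$, uniformly in $\delta$. For $D$ and $B$ this follows from Step 5 and $M_3\le C$. For $X$ it follows from $|{\cal K}|\le CR(1+p+1/\hat p)$, from (\ref{logb}) and from $M_3\le C$. The remaining parts are Riemann sums of uniformly convergent continuous functions. The limit therefore satisfies (\ref{flux}) with $\delta=0$ and is a profile. This proves existence.

\section{Infrared and ultraviolet scaling exponents}
\label{sec:exp}

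Let $(G,b)$ be any profile.

\paragraph{The infrared.}
The net rate of mergings in which the softer gluon has momentum $k$ is $2S(k)\,dk$, where
\[
S(k)=G(k)\int_k^\infty G(p)\big[A_+-{\bf 1}_{p>2k}A_-\big]dp-k\int_k^\infty W(p,k)\,G(p)G(p+k)\,dp .
\]
The functions $k[A_+-{\bf 1}_{p>2k}A_-]$ and $k^2W$ are bounded for $p>k$. As $k\to0$ they tend to $2w_0$ and $w_0$. Dominated convergence, continuity of translations in $L^2$ and (\ref{norm}) give
\begin{equation}
kS(k)=w_0\,[G(k)-1]+o(1)\,[1+G(k)]\qquad(k\to0).
\label{Ssmall}
\end{equation}
The same bounds show that $S$ is integrable at infinity.

We claim that for small $R$
\begin{equation}
J(R)=2\int\min(k,R)\,S(k)\,dk+E(R),\qquad E(R)=O(R^{3/2}).
\label{JS}
\end{equation}
Consider (\ref{c12}) first. For $p\ge2R$ we have $\Delta\varphi_R(p,k)=\min(k,R)$ and $\Delta\varphi_R(p-k,k)=\min(p-k,k,R)$. Using these expressions for all $p$ gives exactly the integral in (\ref{JS}), after renaming $p-k$ in the term with $A_-$ and $k>p/2$. The error comes from $k<p<2R$. There all kernels are bounded except that of $D$, which is estimated as in Step 5. By (\ref{logb}) the error is $O(R^2\ln^2R)$.

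For $X$, note that $\omega-\psi(x)$ lies in $[0,R]$ and vanishes for $x\ge R$. Hence $|{\cal K}|\le2RK_+$, and ${\cal K}$ vanishes unless one of $y$, $p$, $p-\omega$ lies in $(0,R)$. By (\ref{logb}), the first two cases contribute $O(R^2|\ln R|^3)$. In the third case $\omega$ lies in an interval of length $R$, so $\int G(y+\omega)\,d\omega\le\sqrt R$ and the contribution is $O(R^{3/2})$. This proves (\ref{JS}).

Define
\[
Y(R)=G(R)+\frac{E(R)}{LR},\qquad L\,\Phi(R)=b\int_R^\infty pG\,dp-2\int_R^\infty S\,dk .
\]
Then $Y-G=O(\sqrt R)$, and (\ref{flux}) reads
\[
LRY=L\int_0^R(2G-G^2)\,dp-2\int\min(k,R)\,S\,dk+bR\int_R^\infty pG\,dp .
\]
The right side is continuously differentiable. Let a dot denote the derivative with respect to $\sigma=-\ln R$, and put $\rho=2w_0/L$. Using (\ref{logb}) and (\ref{Ssmall}), we obtain as $\sigma\to\infty$
\begin{equation}
\dot Y=Y^2-Y-\Phi+o(1),\qquad\dot\Phi=-\rho\,(Y-1)+o(1)\,(1+|Y|).
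\label{ode}
\end{equation}
Moreover $Y$ is finite for all $\sigma$, and $Y\ge-1$ for large $\sigma$. We show that these facts force $Y\to1$.

Fix $0<\eta<1/2$. Take $\varepsilon$ much smaller than $\eta\min(\rho,1)$, and $\sigma$ so large that the $o(1)$ terms are below $\varepsilon$. The function $\Gamma=Y^2-Y-\Phi$ satisfies $|\dot Y-\Gamma|\le\varepsilon$ and
\[
\dot\Gamma=(2Y-1)\dot Y+\rho\,(Y-1)+o(1)\,(1+|Y|).
\]
Whenever $|Y-1|\ge\eta$ and $|\Gamma|\le2\varepsilon$, it follows that $\dot\Gamma$ has the sign of $Y-1$ and modulus at least $\rho\eta/2$.

Suppose that $Y$ crosses $1+2\eta$ upwards, so that $\Gamma\ge-\varepsilon$ at that moment. As long as $Y\ge1+\eta$, $\Gamma$ reaches $2\varepsilon$ within a time $6\varepsilon/(\rho\eta)$ and cannot fall below it again. During that time $Y$ decreases by at most $12\varepsilon^2/(\rho\eta)<\eta$, and afterwards it increases. So $Y\ge1+\eta$ from the crossing on. In the same way, a downward crossing of $1-2\eta$ implies $Y\le1-\eta$ from then on.

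If $Y$ does not tend to $1$, one of these two inequalities thus holds for some $\eta$ and all large $\sigma$. In the first case (\ref{ode}) gives $\Phi\to-\infty$. Then eventually $\dot Y\ge Y^2/2$, and $Y$ diverges at finite $\sigma$. In the second case $\Phi\to+\infty$ and $\dot Y\to-\infty$, which contradicts $Y\ge-1$. Hence $Y\to1$, and $G(0^+)=1$.

Now $\dot\Phi\to0$. The first equation of (\ref{ode}), integrated over unit intervals in $\sigma$, then gives $\Phi\to0$. This means that
\[
2\lim_{R\to0}\int_R^\infty S\,dk=bM_1 .
\]
The gluon number is proportional to $T\ell^2M_1$, and it decreases at the rate $T^3\ell\,bM_1$. Merging therefore accounts for the whole loss. This proves part (ii).

\paragraph{The ultraviolet.}
For the upper bound we use the moment method, as in Ref.~\cite{KV2}. Multiplying (\ref{flux}) by $R^j$, integrating, and using (\ref{Jmom}) and $b\ge c$, we find
\[
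M_{j+3}\le C(j+2)\sum_{i=0}^{j+1}\binom{j+1}{i}M_iM_{j+1-i}.
\]
If $M_i\le a^i\,i!$ for $i\le j+2$, the right side is at most $C(j+3)!\,a^{j+1}$. For a sufficiently large constant $a$, induction gives $M_j\le a^jj!$ for all $j$. Hence $\int e^{p/(2a)}G\,dp\le2$.

Let ${\cal N}(R)=\int_R^\infty pG\,dp$. For $R\ge1/16$, Eqs.~(\ref{flux}), (\ref{Jlow}) and (\ref{onep}) give
\begin{equation}
LR\,G(R)+D(R)\le CR\,{\cal N}(R).
\label{tail}
\end{equation}
Dropping $D$ yields $G(R)\le Ce^{-cR}$. It also yields $-{\cal N}'\le C{\cal N}$ on $[1/16,2]$, so that ${\cal N}(2)\ge c$ by (\ref{core}).

For the lower bound we keep $D$, which contains the merging of two gluons of comparable momentum. Let $R\ge2$ and $R'=2R-1$. For $R<k<p\le R'$ we have $k-|p-R'|\ge1$. By (\ref{w2}) and the symmetry of $w$, we also have $A_+\ge cR^{-C}$ there. Thus (\ref{tail}) implies
\[
{\cal N}(R')\ge cR^{-C}\big[{\cal N}(R)-{\cal N}(R')\big]^2 .
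\]
Either ${\cal N}(R')$ or the bracket is at least ${\cal N}(R)/2$, and ${\cal N}\le C$. Therefore ${\cal N}(R')\ge cR^{-C}{\cal N}(R)^2$.

The numbers $a_j=-\ln{\cal N}(1+2^j)$ consequently obey $a_{j+1}\le2a_j+C(j+1)$, with $a_0\le C$. This gives $a_j\le C2^j$. Since ${\cal N}$ is nonincreasing, ${\cal N}(R)\ge ce^{-CR}$. This proves part (iii) and completes the proof of the theorem.

\section{Conclusion}
\label{sec:concl}

We have shown that the classical kinetic equation of over-populated gluons has an exact self-similar energy cascade, for every fixed value of the Coulomb logarithm and with the full AMY splitting rate. In every such solution the infrared exponent is exactly $1$, with coefficient $T_*$, and merging removes all the excess particles. The ultraviolet tail is exponential, so the Gaussian form used to parametrize numerical solutions \cite{KL} can hold only over a limited range. Within this equation, the exponent $3/2$ of Ref.~\cite{BSS} can occur only as a transient or as an effective slope over a finite range of momenta.

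We have not proved that the profile is unique, or that it attracts general initial conditions. The theorem concerns Eq.~(\ref{kin}), whose diffusion term represents the gauge theory accurately only for momenta above $\mu\ell$, and it says nothing about modes at or below the screening scale. We also have no proven rate for the approach to $T_*/p$. Linearizing (\ref{ode}) without its error terms suggests a correction of order $p^\gamma$ with $\gamma(\gamma+1)=2w_0/L$, which decays very slowly when the logarithm is large. A comparison with lattice data at low momenta will therefore have to include the dependence of the logarithm on momentum and time.

\end{document}
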